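\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb E}
\newcommand{\prob}{\mathbb P}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\ind}{\mathbf 1}
\newcommand{\cN}{\mathcal N}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\bw}{\boldsymbol\omega}
\newcommand{\bx}{\boldsymbol x}
\newcommand{\by}{\boldsymbol y}
\newcommand{\bz}{\boldsymbol z}
\newcommand{\bi}{\boldsymbol i}
\newcommand{\bt}{\boldsymbol t}
\newcommand{\bm}{\boldsymbol m}

\begin{document}
\title{The exact rate of convergence in persuasion\\ through a limited channel}
\author{Claude}
\date{Autonomous unpublished manuscript}
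\maketitle

\begin{abstract}
A sender faces $n$ independent persuasion problems and may use a channel $rn$
times. Le Treust and Tomala identified the limit of her optimal payoff. We find
the leading term of the gap to this limit. Over a noisy channel the gap is
asymptotic to $t^*\sqrt{rv\ln n/n}$, where $t^*>0$ is the shadow price of
capacity and $v>0$ is the dispersion of the channel. The only hypothesis is the
absence of a non-generic coincidence between the problem and the channel, and it
cannot be dropped. Over a perfect channel the gap is asymptotic to
$t^*\ln n/(2n)$. With common interests, the first result gives the exact rate of
convergence of expected distortion in joint source-channel coding, a question
left open by Kochman, Ordentlich and Polyanskiy.
\end{abstract}

\section{Introduction}

An expert who reports on many independent matters through a limited medium gains
from reporting on all of them at once. Le Treust and Tomala \cite{LT}, henceforth
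LT, made this precise for Bayesian persuasion. When $n$ copies of a problem with
prior $\mu$ share $k\approx rn$ uses of a channel of capacity $C$, the optimal
payoff of the sender tends to the value $V(\mu,rC)$ of a splitting problem with
an information constraint. Their theorem gives no speed of convergence. How much
does the sender lose because $n$ is finite? Which strategies make this loss as
small as possible?

The natural strategy is digital: summarize the states in one message and protect
it with an error-correcting code. The information carried by the channel
fluctuates, with variance $kv$. To bring the probability of a decoding failure
down to $n^{-1/2}$, the sender has to leave $\sqrt{kv\ln n}$ units of capacity
unused. One may hope to do better with a strategy that degrades gracefully, so
that lucky and unlucky realizations of the noise offset each other. This does
happen in special cases, where sending each state without coding is exactly
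optimal.

We show that otherwise the whole safety margin is lost. Unless a single uncoded
use of the channel can split some belief into the posteriors that the sender
wants, every asymptotically optimal strategy is digital, in the sense that the
receiver can recover almost all channel inputs. We deduce that no strategy
improves on the natural one, even by a constant factor in the loss. We also find
the leading term of the loss for perfect channels, where it is much smaller.

\subsection{Motivating example}

Consider the firm studied by LT. Each of its $n$ projects is good with
probability $1/2$, and investors approve a project if they believe it to be good
with probability above $7/8$. The firm maximizes the expected share of approved
projects.

Suppose that it sends one binary message per project, and that each message is
flipped with probability $1/4$. LT show that the optimal share tends to
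$V\approx0.298$. Theorem~\ref{main} shows that it equals
\[
V-(\kappa+o(1))\sqrt{\ln n/n},\qquad \kappa\approx0.77 .
\]
Suppose instead that the messages are noiseless, but that there is only one for
every two projects. The limit is then $V'\approx0.519$, and the optimal share is
\[
V'-(\kappa'+o(1))\ln n/n,\qquad \kappa'\approx0.29 .
\]
In the limit, noise and scarcity of messages matter only through capacity. For
finite $n$ they have very different effects.

\subsection{Related literature}

The model is due to LT and builds on Kamenica and Gentzkow \cite{KG}. The limit
theorem has been extended to receivers with private information \cite{LTside}
and to several receivers \cite{BL}. We know of no earlier rate of convergence
for the persuasion problem. Massicot, Cervia and Le Treust \cite{MCL} give a
finite-blocklength achievability bound for empirical coordination, where the
receiver is obedient and the channel is perfect.

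With common interests the problem is joint source-channel coding under expected
distortion. For perfect channels, Pilc \cite{Pilc} and Zhang, Yang and Wei
\cite{ZYW} found the term $\ln n/(2n)$. Point 3 of our theorem extends their
result to a strategic receiver, and its converse half follows the usual argument.
For noisy channels, separate source and channel coding gives a gap of order
$\sqrt{\ln n/n}$ \cite{Pilc}. The closest work to ours is by Kochman, Ordentlich
and Polyanskiy \cite{KOP}. They prove that the gap is at least of order
$n^{-1/2}$ for a fair binary source and a binary symmetric channel when $r>1$.
They leave open the true order, and their bound does not apply when $r<1$.
Corollary~\ref{binary} gives the order and the constant in both cases. The
results of \cite{WIK,KV} concern a different criterion, the probability of
exceeding a distortion level.

Several ideas are borrowed. Viewing atypical noise as a slightly different
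channel comes from \cite{KOP}. Our matching condition is a local relative of the
conditions of Gastpar, Rimoldi and Vetterli \cite{GRV} for the optimality of
uncoded transmission. Lemma~\ref{fkn} is a variant of the theorem of Friedgut,
Kalai and Naor \cite{FKN}. Identity \eqref{area} is a form of the generalized
area theorem of M\'easson, Montanari, Richardson and Urbanke \cite{MMRU}; see
also Roozbehani and Polyanskiy \cite{RP} on limits to graceful degradation. Our
strategies use soft covering \cite{Wyner,Cuff}, rejection sampling \cite{HJMR}
and random channel coding \cite{PPV}. The main new steps are Lemmas
\ref{rigid} and \ref{decode}, which show that good strategies are digital.

Section~\ref{sec:model} sets up the model, Section~\ref{sec:results} states the
results, and Section~\ref{sec:examples} works out examples.
Section~\ref{sec:conclusion} lists what remains open. All proofs are in the
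Appendix.

\section{Model}\label{sec:model}

\subsection{The persuasion problem}

We keep the notation of LT, but use natural logarithms. There are a finite state
space $\Omega$ with $|\Omega|\ge2$, a prior $\mu$ with full support, a finite
action set $A$, and payoffs $u_S,u_R:\Omega\times A\to\mathbb R$. A channel is a
transition probability $Q$ from a finite set $X$ to a finite set $Y$. Without
loss of generality, its rows $Q(\cdot|x)$ are distinct and every output is
possible. It is \emph{perfect} if $X=Y$ and the output always equals the input.

The states $\bw=(\bw_1,\dots,\bw_n)$ are i.i.d.\ with law $\mu$. The sender
commits to a strategy $\sigma:\Omega^n\to\Delta(X^k)$, which draws the inputs
$\bx$. These pass independently through $Q$. The receiver sees the outputs $\by$,
forms a belief $\pi_t$ about each $\bw_t$, and takes an optimal action in each
problem. Let $u^*_S(\nu)$ be the expected payoff of the sender at the belief
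$\nu$ when ties are broken against her. Her optimal robust payoff is
\[
U^*_S(\mu^n,Q^k)=\sup_\sigma U(\sigma),\qquad
U(\sigma)=\frac1n\sum_{t=1}^n\E\,u^*_S(\pi_t).
\]

\subsection{Capacity and dispersion}

We write $H$, $I$ and $D$ for entropy, mutual information and relative entropy.
Let $C$ be the capacity of $Q$, and assume $C>0$. We use the following standard
facts \cite{CK}. All capacity-achieving input laws induce the same output law
$q^*$, which has full support. Moreover $D(Q(\cdot|x)\|q^*)\le C$ for every $x$,
with equality if $x$ is used by a capacity-achieving law.

Put $\imath(x,y)=\ln(Q(y|x)/q^*(y))$. Let $v(x)$ be the variance of
$\imath(x,\cdot)$ under $Q(\cdot|x)$, and let $v(p)=\sum_xp(x)v(x)$. The
\emph{dispersion} $v$ of the channel is the minimum of $v(p)$ over
capacity-achieving laws $p$ \cite{PPV}.

\subsection{Optimal splitting and contact beliefs}

A splitting of $\mu$ is a finite convex decomposition
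$\mu=\sum_m\lambda_m\nu_m$ into beliefs. Let
\[
V(\mu,c)=\sup\Big\{\sum_m\lambda_mu^*_S(\nu_m):\ \sum_m\lambda_m\nu_m=\mu,\quad
H(\mu)-\sum_m\lambda_mH(\nu_m)\le c\Big\}.
\]
This function of $c$ is bounded, nondecreasing and concave. LT prove that
$U^*_S(\mu^n,Q^k)\le V(\mu,kC/n)$, and that the optimal payoff tends to
$V(\mu,rC)$ when $n\to\infty$ and $k/n\to r$.

From now on we fix $r\in(0,\infty)$ and set
\[
k=\lfloor rn\rfloor,\qquad c=rC .
\]
The \emph{shadow price} $t^*$ is the left derivative of $V(\mu,\cdot)$ at $c$. It
is positive whenever the information constraint lowers the value.

Suppose $t^*>0$, and let $\bar u$ be the upper semicontinuous envelope of
$u^*_S$. As in the Lagrangian formula of LT, there is a linear function $\ell$
such that
\begin{equation}\label{dual}
\ell\ge\bar u+t^*H\ \text{ on }\Delta(\Omega),\qquad
V(\mu,c)=\ell(\mu)-t^*(H(\mu)-c).
\end{equation}
Fix any such $\ell$. The set of \emph{contact beliefs} is
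\[
\cN=\{\nu\in\Delta(\Omega):\ \ell(\nu)=\bar u(\nu)+t^*H(\nu)\}.
\]
These are the beliefs that an optimal splitting may use. There are finitely many
of them and they have full support (Lemma~\ref{contact}).

\begin{definition}
The problem and the channel are \emph{matched} if there are a belief $\pi$, a map
$\xi:\Omega\to X$ and a state $\omega_0$ with $\pi(\omega_0)>0$ such that the
posteriors
\[
\pi^y(\omega)\propto\pi(\omega)Q(y|\xi(\omega)),\qquad
\text{for $y$ with }Q(y|\xi(\omega_0))>0,
\]
all belong to $\cN$ and are not all equal. Otherwise they are \emph{unmatched}.
\end{definition}

A match requires an exact equality of cross ratios,
\begin{equation}\label{cross}
\frac{\nu(\omega)\nu'(\omega')}{\nu(\omega')\nu'(\omega)}
=\frac{Q(y|x)Q(y'|x')}{Q(y|x')Q(y'|x)}\ne1,
\end{equation}
for some $\nu,\nu'\in\cN$ and some states, inputs and outputs, with all entries
positive. For a given problem and a given $c$, matched channels therefore lie on
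finitely many hypersurfaces. Erasure channels are never matched.

\section{Results}\label{sec:results}

\subsection{The main result}

\begin{theorem}\label{main}
As $n\to\infty$, the following hold.
\begin{enumerate}
\item For every problem and every channel,
\[
U^*_S(\mu^n,Q^k)\ge V\Big(\mu,\ c-\sqrt{\frac{rv\ln n}{n}}\Big)-O(n^{-1/2}).
\]
\item If $t^*>0$, $v>0$, and the problem and the channel are unmatched, then
\[
U^*_S(\mu^n,Q^k)=V(\mu,c)-(t^*+o(1))\sqrt{\frac{rv\ln n}{n}}.
\]
\item If $t^*>0$ and the channel is perfect, then
\[
U^*_S(\mu^n,Q^k)=V(\mu,c)-\Big(\frac{t^*}2+o(1)\Big)\frac{\ln n}{n}.
\]
\end{enumerate}
\end{theorem}

By point 1 and the upper bound of LT, the gap is always $O(\sqrt{\ln n/n})$, and
the formula of point 2 also holds when $t^*=0$ and $v>0$. The formula can fail
for matched pairs; see Section~\ref{sec:examples}.

\subsubsection{Sketch of proof}

\paragraph{Points 1 and 3.} For point 1, the sender reveals the empirical
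distribution of the states and compresses them so that the posteriors fall
slightly inside the desired best-reply regions. She sends the result with a code
that leaves the receiver almost certain of the message, except with probability
$O(n^{-1/2})$. Point 3 refines the compression step.

\paragraph{Point 2.} Under a nearly optimal strategy, the posterior on $\bw$ is
close to a product of contact beliefs, which we call the forecast. The upper
bound has three steps.

First, the forecast hardly depends on the noise. Redrawing a fraction $q$ of the
noise changes only a fraction $O(q)$ of the forecast. So if the noise mattered at
all, many coordinates of the forecast could be switched by changing a single
output. Bayes' rule for that output then produces a match.

Second, if the forecast does not depend on the noise, the inputs can be decoded.
This remains true after a small tilt of the channel that reduces the information
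it carries by slightly less than $\sqrt{kv\ln n}$. The reason is that such noise
occurs under the true channel with probability much larger than $n^{-1/2}$, so a
nearly optimal strategy has to cope with it.

Third, while the inputs are decodable, tilting the channel has almost no effect
on the information received. The sender was therefore transmitting no more than
the tilted channel can carry.

\subsubsection{Implications}

The first two steps describe all asymptotically optimal strategies.

\begin{corollary}\label{digital}
Suppose that $t^*>0$ and that the problem and the channel are unmatched. If
$U(\sigma_n)\to V(\mu,c)$, then the receiver can estimate the inputs $\bx$ from
$\by$ with $o(n)$ expected errors.
\end{corollary}

\paragraph{Common interests.} If $u_S=u_R$ is the negative of a distortion
measure, then $-U^*_S$ is the least expected distortion of a joint source-channel
code, and $-V(\mu,\cdot)$ is the distortion-rate function. Under the hypotheses
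of point 2, separate source and channel coding is thus optimal to second order.

\section{Illustrating examples}\label{sec:examples}

With two states we identify a belief with the probability of the second state.
Let $h$ be the binary entropy function. A binary symmetric channel with noise
$\varepsilon\in(0,\frac12)$ has
\[
C=\ln2-h(\varepsilon),\qquad
v=\varepsilon(1-\varepsilon)\ln^2\frac{1-\varepsilon}{\varepsilon}.
\]
By \eqref{cross}, a match with this channel requires two contact beliefs whose
odds differ by the factor $((1-\varepsilon)/\varepsilon)^2$.

\subsection{Persuading investors}

In the motivating example, LT show that the optimal splitting uses the belief
$7/8$ and one belief $\nu_0<1/2$. There is at most one contact belief in each of
the two best-reply regions, so $\cN=\{\nu_0,7/8\}$. The function $\ell$ is
tangent to $t^*h$ at $\nu_0$ and equals $1+t^*h$ at $7/8$. Hence
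$t^*=1/D(\frac78\|\nu_0)$.

For $\varepsilon=1/4$ and $r=1$, we have $\nu_0\approx0.340$, $t^*\approx1.62$
and $\sqrt v\approx0.476$. The odds of the two contact beliefs differ by a factor
of about $13.6$, whereas a match requires $9$. Point 2 gives
$\kappa=t^*\sqrt v\approx0.77$. For the perfect binary channel and $r=1/2$, we
have $\nu_0\approx0.095$ and $t^*\approx0.59$. Point 3 gives
$\kappa'=t^*/2\approx0.29$.

\subsection{Guessing fair bits}

Let the prior be uniform on two states, and let both players want the action to
equal the state. Use a binary symmetric channel with $rC<\ln2$, and define
$\delta\in(0,\frac12)$ by $\ln2-h(\delta)=rC$. The limiting error rate is
$\delta$, the contact beliefs are $\delta$ and $1-\delta$, and
$t^*=1/\ln\frac{1-\delta}{\delta}$. A match requires $\delta=\varepsilon$, that
is, $r=1$.

\begin{corollary}\label{binary}
Let $0<\varepsilon<\frac12$, $r\ne1$ and $0<rC<\ln2$. The least expected bit
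error rate for sending $n$ fair bits in $\lfloor rn\rfloor$ uses of a binary
symmetric channel with noise $\varepsilon$ is
\[
\delta+(1+o(1))\,
\frac{\ln\frac{1-\varepsilon}{\varepsilon}}{\ln\frac{1-\delta}{\delta}}
\sqrt{\frac{r\varepsilon(1-\varepsilon)\ln n}{n}}.
\]
\end{corollary}

When $r=1$, sending the bits uncoded gives the error rate $\delta$ for every $n$,
although $t^*>0$ and $v>0$. So point 2 is false without its matching hypothesis.

\section{Conclusion}\label{sec:conclusion}

We have determined the leading term of the sender's loss, when capacity has a
positive price, for unmatched channels with positive dispersion and for perfect
channels. Three cases remain open.
\begin{enumerate}
\item \emph{Matched pairs.} The gap is at most that of point 1 and can be zero.
We do not determine it in general.
\item \emph{Noisy channels with zero dispersion.} We prove only that the gap is
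$O(n^{-1/2})$.
\item \emph{Zero shadow price.} We prove only that the gap is
$o(\sqrt{\ln n/n})$.
\end{enumerate}

\appendix
\section{Appendix}

Throughout, $n$ is large. The letter $K$ denotes a positive constant that does
not depend on $n$ and may change from line to line. We write $\|\cdot\|$ for the
$L^1$ norm, $|m|$ for the total mass of a nonnegative vector, and $d_H$ for the
Hamming distance. The \emph{type} of a sequence is its empirical distribution.

By Fano's inequality and concavity, there is a function $\varphi$, tending to $0$
at $0$, such that random sequences $\xi,\xi'$ of length $n$ or $k$ over any of our
finite alphabets satisfy
\begin{equation}\label{fano}
\E\,d_H(\xi,\xi')\le\delta n\quad\Longrightarrow\quad
H(\xi|\xi')\le\sum_iH(\xi_i|\xi'_i)\le n\varphi(\delta).
\end{equation}

\subsection{Preliminaries on splittings}

Cut $\Delta(\Omega)$ along the hyperplanes where a player is indifferent between
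two actions that give that player different payoff vectors. This yields closed
full-dimensional polytopes $R_j$, $j\in\cJ$, which we call cells. In the interior
of $R_j$, the function $u^*_S$ equals the linear payoff $u_j$ from one action.
That action is optimal for the receiver on all of $R_j$, so $u^*_S\le u_j$ on
$R_j$. Hence $\bar u(\nu)=\max\{u_j(\nu):\nu\in R_j\}$.

A \emph{cell splitting} is a matrix $m$ with rows $m_j=\lambda_j\nu_j$, where
$\lambda_j\ge0$, $\nu_j\in R_j$ and $\sum_jm_j=\mu$. Its payoff is
$u(m)=\sum_{j\in\cJ}u_j(m_j)$. For any joint law $m$ of a row index and a state,
$I(m)$ is their mutual information. Let
\[
\bar V(c')=\max\{u(m):\ m\text{ is a cell splitting and }I(m)\le c'\}.
\]
This function is bounded and concave. Merging the beliefs that lie in the same
cell shows that $\bar V\ge V(\mu,\cdot)$.

\begin{lemma}\label{contact}
Let $t^*>0$. There is a linear function $\ell$ satisfying \eqref{dual}. For any
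such $\ell$, each cell $R_j$ contains a belief $\nu^\circ_j$ with full support
such that $g_j=\ell-u_j-t^*H$ satisfies
\begin{equation}\label{slack}
g_j(\nu)\ge g_j(\nu_j^\circ)+t^*D(\nu\|\nu_j^\circ)\quad(\nu\in R_j),
\qquad g_j(\nu_j^\circ)\ge0 .
\end{equation}
Thus $\cN=\{\nu^\circ_j:g_j(\nu^\circ_j)=0\}$. A cell splitting $m$ that attains
$\bar V(c)$ has $I(m)=c$, and $g_j(\nu_j)=0$ whenever $\lambda_j>0$. In
particular $\cN$ is nonempty.
\end{lemma}

\begin{proof}
As $t^*$ is a supergradient, a splitting with information $c'$ has payoff at most
$V(\mu,c)+t^*(c'-c)$. Splittings with $c'\le c$ have payoffs arbitrarily close to
$V(\mu,c)$. Hence the concave closure of $u^*_S+t^*H$ at $\mu$ equals
$V(\mu,c)+t^*(H(\mu)-c)$. A supporting linear function at the interior point
$\mu$ satisfies \eqref{dual}, by continuity of $\ell$ and $H$.

The function $g_j$ is nonnegative and strictly convex on $R_j$. Its minimizer
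$\nu^\circ_j$ has full support, because entropy has infinite slope from the
boundary of the simplex towards an interior point of $R_j$. The first-order
condition at $\nu_j^\circ$ gives \eqref{slack}. Finally, every cell splitting
satisfies
\[
u(m)=V(\mu,c)-t^*(c-I(m))-\sum_j\lambda_jg_j(\nu_j),
\]
and the last claims follow from $\bar V(c)\ge V(\mu,c)$.
\end{proof}

The next lemma turns a cell splitting into a table of counts, with an extra row
$0$ for leftovers.

\begin{lemma}\label{round}
There is a constant $K_0$ with the following property. Let $m$ be a cell
splitting, $T$ a type of length $n$, and $\epsilon\ge K_0/n$. Suppose that
$\eta:=\epsilon+\|T-\mu\|\le1/K_0$. Then there is a matrix $N$ of nonnegative
integers, with rows $N_j$ for $j\in\cJ\cup\{0\}$ and with column sums $nT$, such
that:
\begin{enumerate}
\item[(a)] $\|N/n-m\|\le K_0\eta$, where $m_0=0$;
\item[(b)] $I(N/n)\le I(m)+K_0\eta$;
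\item[(c)] for $j\in\cJ$, every belief within $\epsilon/K_0$ of $N_j/|N_j|$ is
interior to $R_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix interior points $z_j\in R_j$ and put $K=(|\cJ|+1)/\min_\omega\mu(\omega)$.
Let
\[
N_j=\lfloor n(1-K\eta)(m_j+\epsilon z_j)\rfloor\quad(j\in\cJ),\qquad
N_0=nT-\sum_{j\in\cJ}N_j .
\]
The choice of $K$ gives $N_0\ge0$, and (a) is immediate. We can write
$N_j/n=(1-K\eta)(m_j+\epsilon z_j')$ with $\|z_j'-z_j\|\le2|\Omega|/K_0$. For
large $K_0$, a ball of fixed radius around $z'_j$ lies in the cone over $R_j$, so
(c) follows by convexity. Also $N_j/n\ge(1-K\eta)m_j$. This gives (b), since
$m\mapsto|m|H(m/|m|)$ is homogeneous and nondecreasing, and $H$ is Lipschitz near
$\mu$.
\end{proof}

\subsection{Proof of Theorem \ref{main}, point 1}

Put $c_n=c-\sqrt{rv\ln n/n}$ and $c_n'=c_n-K_1\ln n/n$, with $K_1$ chosen below.
Let $\epsilon=n^{-1/2}$ and $\eta_T=\epsilon+\|T-\mu\|$. Call a type $T$ good if
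$\eta_T\le n^{-1/4}$. The type of $\bw$ is good except with probability
$O(n^{-1/2})$, and $\E\eta_T=O(n^{-1/2})$.

For a good type, apply Lemma~\ref{round} to a cell splitting that attains
$\bar V(c_n'-K_0\eta_T)$. Since $\bar V$ is Lipschitz on $[c/2,c]$, the resulting
matrix $N=N^T$ satisfies
\begin{equation}\label{target}
I(N/n)\le c_n',\qquad u(N/n)\ge V(\mu,c_n)-O(\eta_T),\qquad |N_0|=O(n\eta_T).
\end{equation}

\paragraph{Step 1. Compression.} Fix a good type $T$. Consider label sequences
$j^n$ in which each label $j$ occurs $|N_j|$ times. Let $S(j^n)$ be the set of
state sequences whose table of joint counts with $j^n$ is $N$. By the standard
estimates on type classes \cite{CK}, a given $\omega^n$ of type $T$ lies in
$S(j^n)$, for a uniformly drawn $j^n$, with probability at least
$e^{-nc_n'}n^{-K}$.

Draw a list of $\lceil e^{nc_n'}n^{K+4}\rceil$ independent label sequences. The
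\emph{ideal law} picks an entry $j^n$ uniformly from the list, and then
$\omega^n$ uniformly from $S(j^n)$. The number of entries that cover a given
$\omega^n$ is binomial with mean at least $n^4$, so its relative standard
deviation is at most $n^{-2}$. Hence we can fix a list for which the ideal law of
$\omega^n$ is within $n^{-2}$ of the uniform law on sequences of type $T$.

The message $\bm$ consists of $T$ and of the index of an entry, drawn from its
ideal conditional law given $\bw$ (arbitrarily if that is undefined). One further
message is used for all types that are not good. Given a good type, the actual
and ideal joint laws are within $n^{-2}$. So the expected distance between the
actual and ideal laws of $\bw$ given $\bm$ is at most $2n^{-2}$. By Markov's
inequality, except with probability $O(n^{-1/2})$, the type is good and the law
of each $\bw_t$ given $\bm$ is within $1/n$ of $N_{j_t}/|N_{j_t}|$.

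There are polynomially many types. We can therefore choose $K_1$ so that the
number $M$ of messages satisfies
\[
\ln M+3\ln n\le kC-\sqrt{kv\ln n}.
\]

\paragraph{Step 2. Transmission.} Let $p$ be a capacity-achieving law with
$v(p)=v$. Draw a codeword $x(m)$ from $p^{\otimes k}$ for each message,
independently. Given the codebook and $\by$, the odds against the true message
are
\[
\sum_{m\ne\bm}\frac{\prob(m)Q^k(\by|x(m))}{\prob(\bm)Q^k(\by|\bx)} .
\]
Their mean over the other codewords is at most $e^{-Z}/\prob(\bm)$, where
$Z=\sum_i\imath(\bx_i,\by_i)$.

We have $\prob(\bm)\ge1/(nM)$ except with probability $1/n$. The variable $Z$ is
a sum of $k$ i.i.d.\ terms with mean $C$ and variance $v$. By the Berry--Esseen
theorem, $Z\ge kC-\sqrt{kv\ln n}$ except with probability $O(n^{-1/2})$; if $v=0$
this holds surely. On these two events the mean odds are at most $n^{-2}$. Hence,
for some codebook, the receiver puts probability at least $1-1/n$ on the true
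message, except with probability $O(n^{-1/2})$.

\paragraph{Step 3. Payoff.} The belief $\pi_t$ is the average, under the
receiver's posterior on messages, of the laws of $\bw_t$ given each message. So,
except with probability $O(n^{-1/2})$, every $\pi_t$ is within $3/n$ of
$N_{j_t}/|N_{j_t}|$. By Lemma~\ref{round}(c), we then have
$u^*_S(\pi_t)=u_{j_t}(\pi_t)$ whenever $j_t\ne0$. Taking expectations in
\eqref{target} proves point 1. \qed

\subsection{Proof of Theorem \ref{main}, point 2}

The lower bound follows from point 1 and the definition of $t^*$. We prove the
upper bound. Write $\bz=(\bw,\bx)$, and let $w$ be the smallest positive entry of
$Q$.

\subsubsection{Forecasts}

A \emph{forecast} is a map $b=(b_1,\dots,b_n):Y^k\to\cN^n$. Given a strategy and
a forecast, put
\[
G_1=kC-I(\bw;\by),\qquad
G_2=\E\,D\Big(\prob(\bw\in\cdot\,|\by)\,\Big\|\,\bigotimes_tb_t(\by)\Big).
\]
Both are nonnegative. Also $I(\bx;\by|\bw)=I(\bx;\by)-I(\bw;\by)\le G_1$.

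\begin{lemma}\label{reduce}
There is a constant $\kappa_0>0$ such that every strategy $\sigma$ admits a
forecast with
\[
n\big(V(\mu,c)-U(\sigma)\big)\ge t^*G_1+\kappa_0G_2 .
\]
\end{lemma}

\begin{proof}
For small $\kappa_0\le t^*$, every belief $\nu$ admits some $\hat\nu\in\cN$ with
\[
\ell(\nu)-u_S^*(\nu)-t^*H(\nu)\ge\kappa_0D(\nu\|\hat\nu).
\]
On cells with $g_j(\nu_j^\circ)=0$ this is \eqref{slack}. On the other cells the
left side is bounded away from zero, and $D(\cdot\|\hat\nu)$ is bounded for each
$\hat\nu\in\cN$.

Let $b_t=\hat\pi_t$ and $\Gamma=\sum_t\E H(\pi_t)-H(\bw|\by)\ge0$. Sum the
inequality over $t$, take expectations, and use \eqref{dual} and $nc\ge kC$:
\[
n\big(V(\mu,c)-U(\sigma)\big)\ge t^*(G_1+\Gamma)+\kappa_0\sum_t\E D(\pi_t\|b_t).
\]
It remains to note that $G_2=\Gamma+\sum_t\E D(\pi_t\|b_t)$.
\end{proof}

\subsubsection{Two tools}

\begin{lemma}\label{two}
Let $\xi=(\xi_i)_i$, $B$ and $B'$ be random variables with finitely many values.
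Let $p=\bigotimes_ip_i$ and $p'=\bigotimes_ip_i'$ be product laws determined by
$B$ and by $B'$ respectively. Then
\[
\frac14\sum_i\E\|p_i-p'_i\|^2\le
\E D(\prob_{\xi|B}\|p)+\E D(\prob_{\xi|B'}\|p')+I(\xi;B'|B)+I(\xi;B|B').
\]
\end{lemma}

\begin{proof}
The right side equals $\E D(\prob_{\xi|B,B'}\|p)+\E D(\prob_{\xi|B,B'}\|p')$.
Relative entropy with respect to a product law is at least the sum of the
marginal relative entropies. Apply Pinsker's inequality and the triangle
inequality to each coordinate.
\end{proof}

In particular, since $\cN$ is finite, if $(\bw,\by')$ has the same law as
$(\bw,\by)$ then
\begin{equation}\label{lip}
\E\,d_H(b(\by),b(\by'))\le K\big(G_2+I(\bw;\by'|\by)+I(\bw;\by|\by')\big).
\end{equation}

For a function $f$ of independent variables $\xi_i$, put
$f_i=\E[f|\xi_i]-\E f$. We call $\sum_i\Var f_i$ the \emph{linear variance} of
$f$, and $\Var f-\sum_i\Var f_i$ its \emph{nonlinear variance}.

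\begin{lemma}\label{fkn}
There is $\epsilon_0>0$, depending only on $w$, with the following property. Let
$f$ be a nonconstant $\{0,1\}$-valued function of finitely many independent
discrete variables, all of whose atoms have mass at least $w$. If the nonlinear
variance of $f$ is at most $\epsilon_0\Var f$, then $\Var f_i\ge\epsilon_0$ for
some $i$.
\end{lemma}

\begin{proof}
Otherwise there is a sequence of such functions with $\max_i\Var f_i\to0$ and
\[
\frac{f-\E f}{s}-\frac1s\sum_if_i\to0\ \text{ in }L^2,\qquad s^2=\Var f .
\]
Since $|f_i|^2\le\Var f_i/w$, the fourth moment of $\sum_if_i/s$ is at most
$3+1/w$. Hence the variables $(f-\E f)^2/s^2$ are uniformly integrable. For
$\{0,1\}$-valued functions, this keeps $\E f$ away from $0$ and $1$, and so keeps
$s$ away from $0$. By Lindeberg's theorem, $\sum_if_i/s$ is then asymptotically
standard normal. This is impossible, because $(f-\E f)/s$ takes only two values.
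\end{proof}

\subsubsection{The forecast does not depend on the noise}

\begin{lemma}\label{rigid}
Suppose that the problem and the channel are unmatched. For any sequence of
strategies and forecasts with $G_1+G_2=o(n)$, we have $H(b(\by)|\bz)=o(n)$.
\end{lemma}

\begin{proof}
For $F\subseteq\{1,\dots,k\}$, let $\by^F$ be obtained from $\by$ by sending the
inputs in $F$ through the channel again. Let $F$ contain each index independently
with probability $q$, independently of $(\bz,\by)$, and put
\[
\phi_n(q)=\frac1n\E\,d_H(b(\by),b(\by^F)).
\]
We have $I(\bw;\by^F|\by)\le I(\bw;\by^F|\by,F)\le qk\ln|Y|$, and symmetrically.
So \eqref{lip} gives
\begin{equation}\label{linear}
\phi_n(q)\le Kq+o(1).
\end{equation}
For $q=1$, the two outputs are independent given $\bz$, so
$H(b(\by)|\bz)\le H(b(\by)|b(\by^F))$. By \eqref{fano} it suffices to prove that
$\phi_n(1)\to0$. Suppose instead that $\phi_n(1)\to\phi>0$ along a subsequence.
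We construct a match.

\medskip\noindent\emph{Step 1. Many forecasts depend on a single output.}
Let $f_{t,\nu}=\ind\{b_t(\by)=\nu\}$. Given $\bz$, this is a function of
independent outputs. Take its Hoeffding (Efron--Stein) decomposition into
orthogonal components, indexed by sets of outputs. For $d\ge1$, let $nW_{n,d}$ be
the total squared norm of the components indexed by sets of size $d$, summed over
$t$ and $\nu$ and averaged over $\bz$.

Let $\cG=(\bz,F,\by_{F^c})$. Given $\cG$, view $f_{t,\nu}$ as a function of
$\by_F$. A component contributes to the variance of this function if its index
set meets $F$, and to the linear variance if it meets $F$ exactly once. Hence
\[
\phi_n(q)=\frac1n\sum_{t,\nu}\E\Var(f_{t,\nu}|\cG)=\sum_dW_{n,d}\big(1-(1-q)^d\big),
\]
and the same average of the linear variances is $\sum_dW_{n,d}\,dq(1-q)^{d-1}$.

Pass to a subsequence along which $W_{n,d}\to W_d$ for every $d$. Then
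$\sum_dW_d\le\phi$, and \eqref{linear} gives $\phi-\sum_dW_d(1-q)^d\le Kq$ for
all $q>0$. Letting $q\to0$ shows that $\sum_dW_d=\phi$, and then that
$\alpha:=\sum_ddW_d$ lies in $[\phi,K]$. So the limits of the total and of the
linear variance are both asymptotic to $\alpha q$ as $q\to0$.

We can therefore fix $q$ so that, for large $n$, we have $\phi_n(q)\ge\alpha q/2$
and the average nonlinear variance is at most $\epsilon_0\phi_n(q)/2$. The
functions that satisfy the hypotheses of Lemma~\ref{fkn} then carry at least half
of the total variance, and each has variance at most $1/4$.

Whenever the lemma applies to some $f_{t,\nu}$, select a coordinate $i_t\in F$
that it provides, and call it the \emph{pointer} of $t$. Pointers are functions
of $\cG$. The expected number of indices $t$ with a pointer is at least
$2\beta n$, where $\beta=\alpha q/(2|\cN|)$. If $F'\subseteq F$ is a function of
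$\cG$ and contains $i_t$, then
\begin{equation}\label{switch}
\prob\big(b_t(\by)\ne b_t(\by^{F'})\,\big|\,\cG\big)\ge
\E\big[\Var(f_{t,\nu}|\cG,\by_{F\setminus F'})\,\big|\,\cG\big]\ge\epsilon_0 .
\end{equation}

\medskip\noindent\emph{Step 2. The pointers are spread out.}
Let $F'$ be the set of coordinates that are the pointer of more than $B$ indices,
so that $|F'|\le n/B$. As $F'$ is a function of $\cG$, the pair $(\bw,\by^{F'})$
has the same law as $(\bw,\by)$. By \eqref{fano}, \eqref{lip} and \eqref{switch},
the expected number of indices with a pointer in $F'$ is at most
$Kn\varphi(1/B)+o(n)$. Fix $B$ so that this is at most $\beta n$ for large $n$.

Let $\bt$ be uniform on $\{1,\dots,n\}$ and independent of the rest. Write
$\by^{i\to y}$ for $\by$ with coordinate $i$ replaced by $y$. Let $\cE$ be the
event that $\bt$ has a pointer $\bi\notin F'$ and that
$y\mapsto b_{\bt}(\by^{\bi\to y})$ is not constant on the support of
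$Q(\cdot|\bx_{\bi})$. Applying \eqref{switch} to single coordinates gives
$\prob(\cE)\ge\beta\epsilon_0$.

For every function $g\ge0$ and every output $y$, we have
\begin{align}
\E\big[\ind_\cE\,g(\bi,\bz,\by)\big]&\le\frac Bn\sum_{i=1}^k\E\,g(i,\bz,\by),
\label{dom1}\\
\E\big[\ind_\cE\ind\{Q(y|\bx_{\bi})>0\}\,g(\bt,\by^{\bi\to y})\big]&\le
w^{-1}\,\E\,g(\bt,\by).\label{dom2}
\end{align}
The first inequality holds because at most $B$ indices point to each coordinate
outside $F'$. For the second, redrawing coordinate $\bi$ preserves the law of
$(\bt,\by)$, and it produces $y$ with probability at least $w$ when
$Q(y|\bx_{\bi})>0$.

\medskip\noindent\emph{Step 3. Bayes' rule at a pointer gives a match.}
In this step, conditional laws are computed for deterministic indices $t,i$, and
are then evaluated at $\bt,\bi$. We write $\by_{-i}$ for $\by$ without coordinate
$i$.

Given all the previous variables, draw $\bz'=(\bw',\bx')$ from
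$\prob(\bz\in\cdot\,|\by_{-i})$ with $i=\bi$. Let
$\cE'=\cE\cap\{\bx'_{\bi}=\bx_{\bi}\}$. For fixed $i$, the conditional
probability given $\by_{-i}$ of the realized input $\bx_i$ is less than $\kappa$
with probability at most $|X|\kappa$. So \eqref{dom1} gives
$\prob(\cE')\ge\kappa(\beta\epsilon_0-Br|X|\kappa)$. Taking $\kappa$ small, we
get $\prob(\cE')\ge\beta'$ for a constant $\beta'>0$.

Fix $p\in(0,\frac12)$; the constants below do not depend on $p$. Let
$J\subseteq\{1,\dots,n\}$ contain each index with probability $1-p$,
independently of everything else. Let $\gamma\in\Delta(\Omega\times X)$ be the
conditional law of $(\bw_t,\bx_i)$ given $(\bw_{J\setminus t},\by_{-i})$,
evaluated at $t=\bt$, $i=\bi$ and at the values
$(\bw'_{J\setminus\bt},\by_{-\bi})$. Write $\gamma_X$ for its marginal on $X$,
and put
\[
\gamma^y(\omega)\propto\sum_x\gamma(\omega,x)Q(y|x),\qquad
\psi(\gamma)=1-\sum_\omega\max_x\gamma(\omega,x).
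\]
We establish three estimates.

\smallskip
(i) Given $\bw'_{J\setminus\bt}$, $J$ and the variables of Step 2, the event
$\bx'_{\bi}=\bx_{\bi}$ has probability $\gamma_X(\bx_{\bi})$. Hence
\[
\prob\big(\cE'\text{ and }\gamma_X(\bx_{\bi})<\beta'/4\big)\le\beta'/4 .
\]

(ii) Let $e_i(J,\bw,\by_{-i})=1-\max_x\prob(\bx_i=x|\bw_J,\by_{-i})$. The rows of
$Q$ are distinct, so by Pinsker's inequality an input law $\rho$ yields mutual
information at least $(1-\max_x\rho(x))/K$ across the channel. Moreover, for each
fixed $J$,
\[
\sum_iI(\bx_i;\by_i|\bw_J,\by_{-i})
=\sum_i\big[H(\by_i|\bw_J,\by_{-i})-H(\by_i|\bx_i)\big]
\le I(\bx;\by|\bw_J)\le|J^c|\ln|\Omega|+G_1 .
\]
Thus $\sum_i\E e_i\le K(pn+G_1)$. Now $\bt\in J$ with probability
$1-p\ge\frac12$, independently of the other variables. Using \eqref{dom1}, we
obtain
\[
\E[\ind_\cE\psi(\gamma)]
=\E\big[\ind_\cE\,e_{\bi}(J\cup\{\bt\},\bw',\by_{-\bi})\big]
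\le2\,\E\big[\ind_\cE\,e_{\bi}(J,\bw',\by_{-\bi})\big]\le Kp+o(1).
\]

(iii) Let $J_u$ contain each index with probability $u$, and put
\[
\chi(u)=\sum_t\E\,D\big(\prob(\bw_t\in\cdot\,|\bw_{J_u\setminus t},\by)\,\big\|\,b_t(\by)\big).
\]
Order the indices by independent uniform ranks in $[0,1]$. The chain rule in this
order gives $G_2=\int_0^1\chi(u)\,du$. By convexity $\chi$ is nondecreasing, so
$\chi(1-p)\le G_2/p=o(n)$. Define
\[
\Delta(t,\bz,\by)=\E_J\big\|\prob(\bw_t\in\cdot\,|\bw_{J\setminus t},\by)-b_t(\by)\big\| .
\]
Then $\E\Delta(\bt,\bz,\by)=o(1)$ by Pinsker's inequality.

By Bayes' rule, $\gamma^y$ is the law of $\bw_t$ given
$(\bw_{J\setminus t},\by)$, evaluated at $t=\bt$ and at
$(\bw'_{J\setminus\bt},\by^{\bi\to y})$. If $z=(\omega^n,x^k)$ and $Q(y|x_i)>0$,
Bayes' rule also gives $\prob(z|\by_{-i})\le w^{-1}\prob(z|\by^{i\to y})$.
Combining this with \eqref{dom2}, we get for every $y$
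\[
\E\Big[\ind_{\cE'}\ind\{Q(y|\bx_{\bi})>0\}\,
\big\|\gamma^y-b_{\bt}(\by^{\bi\to y})\big\|\Big]
\le w^{-2}\,\E\Delta(\bt,\bz,\by)=o(1).
\]

\smallskip
Apply Markov's inequality to (ii) and (iii), and combine with (i). For large $n$,
some outcome in $\cE'$ provides a law $\gamma$, an input $x$, and beliefs
$\nu^y\in\cN$ indexed by the support of $Q(\cdot|x)$ and not all equal, such that
\[
\gamma_X(x)\ge\beta'/4,\qquad\psi(\gamma)\le Kp,\qquad\|\gamma^y-\nu^y\|\le p .
\]
Let $p\to0$ along a sequence on which $x$ and the $\nu^y$ are constant and
$\gamma$ converges. The limit satisfies $\psi(\gamma)=0$, so it has the form
$\gamma(\omega,x')=\pi(\omega)\ind\{x'=\xi(\omega)\}$. Since $\gamma_X(x)>0$, we
have $x=\xi(\omega_0)$ for some $\omega_0$ with $\pi(\omega_0)>0$. Finally
$\pi^y=\gamma^y=\nu^y$. This is a match, which contradicts the hypothesis.
\end{proof}

\subsubsection{The inputs can be decoded}

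We need this step for slightly perturbed channels. Suppose that, given $\bz$, the
coordinates of $\tilde\by$ are independent, and that the law of $\tilde\by_i$ is
uniformly within $o(1)$ of $Q(\cdot|\bx_i)$. Put $\tilde b=b(\tilde\by)$, and
define $\tilde G_2$ as $G_2$ with $\tilde\by$ in place of $\by$.

\begin{lemma}\label{decode}
Let $\bz'=(\bw',\bx')$ be drawn from the law of $\bz$ given $\tilde\by$,
conditionally independently of $\bz$. Then
\[
\E\,d_H(\bx,\bx')\le K\big(H(\tilde b|\bz)+\tilde G_2+I(\bx;\tilde\by|\bw)\big).
\]
\end{lemma}

\begin{proof}
The joint law of $(\bz,\bz',\tilde\by)$ is symmetric in $\bz$ and $\bz'$. Apply
Lemma~\ref{two} with $\xi=\tilde\by$, $B=\bz$ and $B'=\bz'$, taking for $p$ and
$p'$ the true conditional laws. The two relative entropies vanish. As the rows of
$Q$ are distinct, we get $\E\,d_H(\bx,\bx')\le K\,I(\tilde\by;\bz'|\bz)$.

Now $\tilde b$ is a function of $\tilde\by$, and $\bz,\bz'$ are independent given
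$\tilde\by$. Hence
\[
I(\tilde\by;\bz'|\bz)\le H(\tilde b|\bz)+I(\tilde\by;\bz'|\bz,\tilde b)
\le H(\tilde b|\bz)+I(\tilde\by;\bz'|\tilde b).
\]
The last term equals $I(\tilde\by;\bz|\tilde b)$, which is at most
$I(\tilde\by;\bw|\tilde b)+I(\tilde\by;\bx|\bw)$. Finally,
\[
I(\tilde\by;\bw|\tilde b)=H(\bw|\tilde b)-H(\bw|\tilde\by)
\le-\sum_t\E\ln\tilde b_t(\bw_t)-H(\bw|\tilde\by)=\tilde G_2 .\qedhere
\]
\end{proof}

Corollary~\ref{digital} follows from Lemmas \ref{reduce}, \ref{rigid} and
\ref{decode} with $\tilde\by=\by$, using $\bx'$ as the estimate.

\subsubsection{Tilting the channel}

Take strategies whose payoffs are within $1/n$ of the optimum. By point 1 and
Lemma~\ref{reduce}, they admit forecasts with $G_1+G_2=O(\sqrt{n\ln n})$. Fix
$\kappa\in(0,1)$. We prove that
\begin{equation}\label{goal}
G_1\ge(\kappa-o(1))\sqrt{kv\ln n}.
\end{equation}
As $\kappa$ is arbitrary, Lemma~\ref{reduce} then gives point 2.

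Define $Q_\theta(y|x)\propto Q(y|x)e^{-\theta\imath(x,y)}$ on the support of
$Q(\cdot|x)$. Taylor expansion gives
\begin{equation}\label{taylor}
\begin{aligned}
D(Q_\theta(\cdot|x)\|Q(\cdot|x))&=\tfrac12\theta^2v(x)+O(\theta^3),\\
D(Q_\theta(\cdot|x)\|q^*)&\le C-\theta v(x)+O(\theta^2).
\end{aligned}
\end{equation}
Let $\tau$ be the type of $\bx$, and set
\[
\theta(\tau)=\kappa\sqrt{\frac{\ln n}{k\max\{v(\tau),v\}}}.
\]
For $s\in[0,1]$, let $\by(s)$ be the output of $\bx$ through $Q_{s\theta(\tau)}$.
Couple it with $\by$ so that $\E\,d_H(\by,\by(s))=O(\sqrt{n\ln n})$. By
\eqref{fano}, both $H(\by|\by(s))$ and $H(\by(s)|\by)$ are $o(n)$. All estimates
below are uniform in $s$.

\paragraph{Step 1. The forecast survives the tilt.} Put
\[
L(\bz,\by)=\sum_i\imath(\bx_i,\by_i)+\sum_t\ln\frac{\mu(\bw_t)}{b_t(\by)(\bw_t)} .
\]
Then $|L|\le Kn$ and $\E L\le G_1+G_2$. Moreover,
\[
\E e^{-L}\le\sum_{\omega^n,x^k,y^k}\sigma(x^k|\omega^n)
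\prod_iq^*(y_i)\prod_tb_t(y^k)(\omega_t)=1 .
\]
So the negative part of $L$ has mean at most $1$. By Markov's inequality,
\[
\prob(L>n/\ln n)=O\big(n^{-1/2}(\ln n)^{3/2}\big).
\]

Given $\bz$, consider the log-likelihood ratio of the tilted channel to the true
one, evaluated at $\by(s)$. By \eqref{taylor} its mean is at most
$\frac{\kappa^2}2\ln n+o(1)$, and its variance is $O(\ln n)$. By Chebyshev's
inequality it is at most $\frac\kappa2\ln n$ with probability $1-o(1)$. Changing
measure, we obtain
\[
\prob\big(L(\bz,\by(s))>n/\ln n\big)\le o(1)+n^{\kappa/2}\,\prob(L>n/\ln n)=o(1).
\]
Hence $\E L(\bz,\by(s))\le o(n)$.

Let $G_2(s)$ be $G_2$ computed with $\by(s)$. Then
\[
G_2(s)=\E L(\bz,\by(s))+I(\bw;\by(s))-\E\sum_i\imath(\bx_i,\by_i(s)).
\]
By the coupling, replacing $\by(s)$ with $\by$ changes each of the last two terms
by $o(n)$. Also $I(\bw;\by)\le I(\bx;\by)\le\E\sum_i\imath(\bx_i,\by_i)$. It
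follows that $G_2(s)=o(n)$.

\paragraph{Step 2. The inputs remain decodable.} Lemma~\ref{two}, with $\xi=\bw$,
$B=\by$ and $B'=\by(s)$, gives $\E\,d_H(b(\by),b(\by(s)))=o(n)$. With
Lemma~\ref{rigid} and \eqref{fano}, this yields $H(b(\by(s))|\bz)=o(n)$. Also
$I(\bx;\by(s)|\bw)\le G_1+H(\by(s)|\by)=o(n)$. So Lemma~\ref{decode} and
\eqref{fano} give
\begin{equation}\label{bits}
\sum_iH(\bx_i|\by(s))=o(n).
\end{equation}

\paragraph{Step 3. The tilt does not affect the information received.} Let $S_i$
be the derivative of $\ln Q_\theta(\by_i(s)|\bx_i)$ in $\theta$, at
$\theta=s\theta(\tau)$. It is bounded and has mean zero given
$(\bx,\by_{-i}(s))$.

Differentiate $H(\bx|\by(s),\tau)=-\E\ln\prob(\bx|\by(s),\tau)$ in $s$. The
derivative of the logarithm has mean zero, which leaves
$-\sum_i\E[\theta(\tau)S_i\ln\prob(\bx|\by(s),\tau)]$. In the $i$-th term, write
\[
\prob(\bx|\by(s),\tau)=\prob(\bx_i|\by(s),\tau)\,\prob(\bx_{-i}|\bx_i,\by_{-i}(s),\tau).
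\]
The second factor is a function of $(\bx,\by_{-i}(s))$, so it contributes
nothing. Therefore
\begin{equation}\label{area}
\frac{d}{ds}H(\bx|\by(s),\tau)
=-\sum_i\E\big[\theta(\tau)\,S_i\ln\prob(\bx_i|\by(s),\tau)\big].
\end{equation}
The right side is at most $K\sqrt{\ln n/n}\,\sum_iH(\bx_i|\by(s))$ in absolute
value. By \eqref{bits}, this is $o(\sqrt{n\ln n})$.

Integrate over $s$, and use $H(\tau)=O(\ln n)$ and \eqref{taylor}:
\[
I(\bw;\by)\le I(\bx;\by|\tau)+H(\tau)
\le I(\bx;\by(1)|\tau)+o(\sqrt{n\ln n})
\le kC-\E[k\theta(\tau)v(\tau)]+o(\sqrt{n\ln n}).
\]
By the definition of $\theta(\tau)$,
\[
k\theta(\tau)v(\tau)\ge\kappa\sqrt{k\ln n}\ \min\{v(\tau),v\}/\sqrt v .
\]

It remains to show that $\E\min\{v(\tau),v\}\to v$. Let $I_Q(\tau)\le C$ be the
mutual information across $Q$ for the input law $\tau$. Concavity gives
\[
k\,\E I_Q(\tau)\ge I(\bx;\by|\tau)\ge kC-G_1-H(\tau).
\]
So $I_Q(\tau)\to C$ in probability. By compactness, $\tau$ approaches the set of
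capacity-achieving laws in probability, and $v(\cdot)\ge v$ on that set. This
proves \eqref{goal}, and with it point 2. \qed

\subsection{Proof of Theorem \ref{main}, point 3}

There are $M=|X|^k$ messages, and $nc-C\le\ln M\le nc$.

\subsubsection{The upper bound}

Fix a strategy. For each output sequence $y$ and each $t$, let
$B_t=\nu^\circ_j$, where $R_j$ is a cell containing $\pi_t$. Put
\[
\Phi_y(\omega^n)=\sum_t\ln\frac{B_t(\omega_t)}{\mu(\omega_t)} .
\]
By \eqref{slack}, we have
$u^*_S(\pi_t)\le\ell(\pi_t)+t^*\sum_\omega\pi_t(\omega)\ln B_t(\omega)$. With
\eqref{dual}, this gives
\[
n\big(V(\mu,c)-U(\sigma)\big)\ge t^*\,\E[\ln M-\Phi_{\by}(\bw)].
\]

Fix $y$ and $a\ge\frac12\ln M$. The set $\{\Phi_y\ge a\}$ is empty unless at
least $n/K$ of the $B_t$ differ from $\mu$. In that case, under
$\bigotimes_tB_t$, the variable $\Phi_y$ is a sum of bounded independent terms
with total variance of order $n$. By the Berry--Esseen theorem it falls in any
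unit interval with probability at most $K/\sqrt n$. Since
$\mu^n=e^{-\Phi_y}\bigotimes_tB_t$, we get
$\mu^n(\Phi_y\ge a)\le Ke^{-a}/\sqrt n$.

A union bound over the $M$ values of $y$ gives
\[
\prob\big(\ln M-\Phi_{\by}(\bw)\le x\big)\le Ke^x/\sqrt n
\qquad\text{for }x\le\tfrac12\ln n .
\]
Integrating in $x$ yields $\E[\ln M-\Phi_{\by}(\bw)]\ge\frac12\ln n-K$, as
required.

\subsubsection{The lower bound}

\paragraph{Step 1. A target table.} Let $m^0=(\lambda_j\nu_j)_j$ attain
$\bar V(c)$. Call the rows with $\lambda_j>0$ the \emph{main} rows, and let
$\cJ_0$ be the set of them. By Lemma~\ref{contact}, their beliefs have full
support and $I(m^0)=c$. Two main rows with the same belief give the same payoff
at that belief. We merge such rows, so that the main beliefs are distinct. There
are at least two of them because $c>0$. By full support, $H(\lambda)>c$.

Fix $\delta\in(0,c)$ and let $m^\delta$ attain $\bar V(c-\delta)$. Put
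\[
a_n=\frac{\frac12\ln n+K_1\ln\ln n}{n},\qquad
m=\Big(1-\frac{a_n}\delta\Big)m^0+\frac{a_n}\delta\,m^\delta,
\]
with $K_1$ chosen below. By convexity, $I(m)\le c-a_n$. Apply Lemma~\ref{round}
to $m$, with $\epsilon=\ln\ln n/n$ and a type $T_0$ within $O(1/n)$ of $\mu$. We
obtain a table $N$ with
\begin{equation}\label{table}
I(N/n)\le c-a_n+O(\epsilon),\qquad
u(N/n)\ge V(\mu,c)-a_n\frac{V(\mu,c)-V(\mu,c-\delta)}{\delta}-O(\epsilon).
\end{equation}
Moreover $N/n\to m^0$, the rows outside $\cJ_0$ have total $O(\ln n)$, and
$|N_0|=O(n\epsilon)$. It suffices to secure the payoff $u(N/n)-O(\epsilon)$ and
then to let $\delta\to0$.

\paragraph{Step 2. An ideal law.} Call $\omega^n$ typical if its type $T$
satisfies $\|T-\mu\|\le K\sqrt{\ln n/n}$, where $K$ is such that this fails with
probability at most $n^{-3}$. Fix $j_0\in\cJ_0$ and $\omega_0\in\Omega$. Let
$e_1,\dots,e_d$, with $d=(|\cJ_0|-1)(|\Omega|-1)$, be the matrices
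\[
(\ind_j-\ind_{j_0})\otimes(\ind_\omega-\ind_{\omega_0}),\qquad
j\in\cJ_0\setminus\{j_0\},\quad\omega\ne\omega_0 .
\]
They are linearly independent and have zero row and column sums. As the main
beliefs are distinct, we may number them so that the derivative of $I$ at $m^0$
in the direction $e_1$ is nonzero.

Draw $\omega^n$ from $\mu^n$ conditioned on being typical. Draw
$\zeta_2,\dots,\zeta_d$ independently and uniformly among the integers in
$[-\sqrt n,\sqrt n]$. Put
\[
N'=N+\ind_{j_0}\otimes n(T-T_0)+\sum_{s=1}^d\zeta_se_s .
\]
This table has the row sums of $N$ and the column sums $nT$. It differs from $N$
only in the main entries, which are of order $n$.

By the intermediate value theorem, we can choose an integer
$\zeta_1=O(\sqrt n+n\|T-\mu\|)$, as a function of $T,\zeta_2,\dots,\zeta_d$, so
that $nI(N'/n)=nI(N/n)+O(1)$. By Taylor's formula, $\zeta_1$ is a linear function
of $(n(T-T_0),\zeta_2,\dots,\zeta_d)$ with bounded coefficients, up to an error
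$O(1+n\|T-\mu\|^2)$. Hence $\E N'=N+O(1)$.

Finally, draw a label sequence $j^n$ uniformly among those whose table of joint
counts with $\omega^n$ is $N'$. Let $\hat P$ be the law of $(\omega^n,j^n)$. It
is invariant under permutations of the coordinates. So $j^n$ is uniform among the
sequences with $|N_j|$ labels $j$, and the law of $\omega_t$ given $j^n$ is
$\E N'_{j_t}/|N_{j_t}|$. This law is within $O(1/n)$ of $N_{j_t}/|N_{j_t}|$.

On the support of $\hat P$,
\[
\frac{\hat P(j^n|\omega^n)}{\hat P(j^n)}
=(2\lfloor\sqrt n\rfloor+1)^{-(d-1)}\,
\frac{n!\,\prod_{j,\omega}N'_j(\omega)!}{\prod_j|N_j|!\,\prod_\omega(nT(\omega))!}.
\]
By Stirling's formula, the logarithm of the last fraction is
$nI(N'/n)+\frac d2\ln n+O(\ln\ln n)$. The logarithm of the whole expression is
thus $nI(N/n)+\frac12\ln n+O(\ln\ln n)$. By \eqref{table}, we can choose $K_1$ so
that the expression is at most $\Lambda:=M/(\ln n)^2$.

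\paragraph{Step 3. Rejection sampling.} Put
$\alpha(j^n,\omega^n)=\hat P(j^n|\omega^n)/(\Lambda\hat P(j^n))\le1$. Draw a list
$j^n(1),\dots,j^n(M-1)$ independently from the marginal of $\hat P$. If
$\omega^n$ is typical, the sender scans the list, accepts entry $l$ with
probability $\alpha(j^n(l),\omega^n)$, and sends the first index accepted. She
sends $M$ if $\omega^n$ is atypical or if no entry is accepted. On average over
lists, this happens with probability at most
$n^{-3}+(1-1/\Lambda)^{M-1}=O(n^{-3})$.

Given typicality, the probability of $(l,\omega^n)$, for $l<M$, is
\[
\Lambda^{-1}\hat P(\omega^n|j^n(l))\,\Sigma_l(\omega^n),\qquad
\Sigma_l(\omega^n)=\prod_{l'<l}\big(1-\alpha(j^n(l'),\omega^n)\big).
\]
Here $\E\Sigma_l(\omega^n)=(1-1/\Lambda)^{l-1}$ does not depend on $\omega^n$.
Let $\tilde j^n$ denote a fresh random label sequence. Independence of the
entries gives
\[
\operatorname{Cov}\big(\Sigma_l(\omega^n),\Sigma_l(\bar\omega^n)\big)
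\le M\,\E\big[\alpha(\tilde j^n,\omega^n)\alpha(\tilde j^n,\bar\omega^n)\big].
\]
So, given $j^n(l)=j^n$, for any set $S$ of state sequences,
\begin{equation}\label{var}
\Var\sum_{\omega^n\in S}\hat P(\omega^n|j^n)\Sigma_l(\omega^n)\le M\,\E\rho^2,
\qquad
\rho=\sum_{\omega^n}\hat P(\omega^n|j^n)\,\alpha(\tilde j^n,\omega^n).
\end{equation}

We claim that $M\,\E\rho^2$ is exponentially small. Note that $0\le\rho\le1$ and
$\E\rho=1/\Lambda$. Set $\nu_j=\mu$ for $j\notin\cJ_0$, and write
$\nu_{j^n}=\bigotimes_t\nu_{j_t}$. On the support of $\hat P(\cdot|j^n)$,
\[
\nu_{j^n}(\omega^n)=e^{-n(H(\mu)-c)+o(n)},\qquad
\hat P(\omega^n|j^n)\le e^{-n(H(\mu)-c)+o(n)}.
\]
Only sequences in the supports of both $\hat P(\cdot|j^n)$ and
$\hat P(\cdot|\tilde j^n)$ contribute to $\rho$. As the main beliefs are
distinct,
\[
\rho\le e^{o(n)}\sum_{\omega^n}\sqrt{\nu_{j^n}(\omega^n)\nu_{\tilde j^n}(\omega^n)}
\le e^{o(n)-d_H(j^n,\tilde j^n)/K}.
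\]
There are $e^{nH(\lambda)+o(n)}$ label sequences, and $H(\lambda)>c$. So for a
small fixed $\beta>0$, the quantity $M\,\prob(d_H(j^n,\tilde j^n)\le\beta n)$ is
exponentially small. The remaining part of $M\,\E\rho^2$ is at most
$(M/\Lambda)e^{o(n)-\beta n/K}$. This proves the claim.

Apply \eqref{var} to the sets $S=\{\omega_t=\omega\}$ and sum over $l<M$,
recalling that $M/\Lambda=(\ln n)^2$. Given typicality, the law of
$(l,\omega_t)$ on $\{l<M\}$ is at exponentially small expected distance from
\[
\Lambda^{-1}(1-1/\Lambda)^{l-1}\hat P(\omega_t|j^n(l)).
\]
Messages $l<M$ are sent only for typical sequences. So, by Markov's inequality,
there is a list for which the following holds except with probability $O(1/n)$:
the message is some $l<M$, and every $\pi_t$ is within $1/n$ of the law of
$\omega_t$ given $j^n(l)$ under $\hat P$.

On this event each $\pi_t$ is within $O(1/n)=o(\epsilon)$ of
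$N_{j_t}/|N_{j_t}|$, where $j^n=j^n(l)$. By Lemma~\ref{round}(c), the sender
obtains $u(N/n)-O(\epsilon)$. This completes the proof of point 3. \qed

\end{document}
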